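\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{dfn}[tm]{Definition}
\newcommand{\LP}{\mathrm{LPART}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\title{List matrix partitions with five parts: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
List matrix partition problems extend list homomorphism problems by letting non-edges impose constraints as well as edges. Each of them is NP-complete or solvable in quasi-polynomial time (Feder--Hell, 2006), but it is a long-standing question whether each is NP-complete or in P. This dichotomy was known for graphs with at most four parts and for digraphs with at most three. We prove it for graphs with five parts and for digraphs with four parts. A single criterion governs both cases: the problem is NP-complete if it contains a hard list homomorphism problem on a compatible family of lists, and is in P otherwise. Our algorithm reduces an instance to a 2-SAT formula. If the formula is unsatisfiable, it searches the implication paths, at doubly exponentially decreasing scales, for the place where a solution could escape. The question for an arbitrary number of parts remains open.
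\end{abstract}

\section{Introduction}

The complexity of the list homomorphism problem LHOM($H$) is well understood. Bulatov \cite{bul} proved that it is in P or NP-complete for every digraph $H$. Hell and Rafiey \cite{hr} described the hard digraphs by a forbidden structure, and Egri, Hell, Larose and Rafiey \cite{ehlr} determined which of the remaining problems are in logspace.

Much less is known when non-edges also matter. Let $D$ be a finite set of \emph{parts} and let $M$ be a $D\times D$ matrix over $\{0,1,*\}$. An instance of the \emph{list matrix partition problem} $\LP(M)$ is a loopless digraph $G$ with lists $L(v)\subseteq D$. A \emph{solution} is a map $\varphi$ with $\varphi(v)\in L(v)$ such that, for distinct vertices $u,v$,
\[
M(\varphi(u),\varphi(v))\ne 0\ \text{ if $uv$ is an arc},\qquad
M(\varphi(u),\varphi(v))\ne 1\ \text{ if $uv$ is not an arc}.
\]
For graphs, $M$ and $G$ are symmetric. Matrices without a $1$ give exactly the problems LHOM($H$). Other matrices describe split partitions, clique cutsets, homogeneous sets and skew partitions.

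These problems were introduced by Feder, Hell, Klein and Motwani \cite{fhkm}. Feder and Hell \cite{full} showed that each is NP-complete or solvable in time $n^{O(\log n)}$. Replacing this bound by a polynomial has proved difficult even for small matrices. For graphs with four parts, the classification passed through skew partitions \cite{skew}, was obtained by Cameron, Eschen, Ho\`ang and Sritharan \cite{cehs} up to the ``stubborn problem'', and was completed by Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk \cite{cppw}. For digraphs it is known for three parts \cite{fht}. Tree-like matrices are classified in \cite{fhss}.

One reason for the difficulty is that the quasi-polynomial algorithms cover all solutions by instances with smaller lists. Already for the stubborn problem, a polynomial cover by lists of size two would give polynomial clique--stable set separators \cite{blt}, and these do not exist \cite{goos}.

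\textbf{Our results:} An \emph{obstruction} of $M$ (Definition~\ref{def-obs}) is a family of lists on which $\LP(M)$ is an ordinary list homomorphism problem, and on which the polymorphisms needed for tractability do not exist. Whether $M$ has one is a finite check.

\begin{tm}\label{main}
If $M$ has an obstruction, then $\LP(M)$ is NP-complete, even with lists of size at most three, and even on graphs if $M$ is symmetric. If $M$ has no obstruction, then $\LP(M)$ is solvable in polynomial time in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is symmetric and has at most five parts;
\item[(b)] $M$ has at most four parts;
\item[(c)] $M$ is arbitrary and all lists have size at most three.
\end{enumerate}
\end{tm}

Thus the dichotomy holds for graphs with five parts and for digraphs with four. Case (c) is the main step towards (a) and (b). We do not prove the dichotomy for all matrices.

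\textbf{Our techniques and outline:} Section~\ref{sec-prelim} defines obstructions and proves the hardness claim. Section~\ref{sec-algo} sets up the algorithm. As in \cite{ehlr}, we remove pairs of values from the lists one pair at a time. Progress is measured by a polynomial set of \emph{witnesses}, which refines the count of undecided vertices used in Yannakakis's protocol \cite{yan} and in \cite{fhkm,full}. The central tool is Lemma~\ref{search}, which turns a 2-SAT refutation into a branching that eliminates witnesses fast enough for a polynomial bound. Section~\ref{sec-three} proves (c) by combining this lemma with polymorphisms that are only partially defined. Section~\ref{sec-small} eliminates the larger lists in (a) and (b).

\section{Preliminaries}\label{sec-prelim}

A \emph{pair} is a two-element set. For $A,B\subseteq D$, the submatrix $M[A,B]$ is \emph{mixed} if it contains both \emph{symbols} $0$ and $1$. The sets $A$ and $B$ \emph{conflict} if $M[A,B]$ or $M[B,A]$ is mixed; here $A=B$ is allowed. A family of subsets of $D$ is \emph{compatible} if no two members, equal or distinct, conflict. (Such families also underlie \cite{full}.) Let $H$ be the digraph on $D$ whose arcs are the $ab$ with $M(a,b)=*$. If $L(u)$ and $L(v)$ do not conflict, then the condition on $(u,v)$ is either vacuous or says that $\varphi(u)\varphi(v)$ is an arc of $H$.

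\begin{dfn}\label{def-obs}
A family $\cF$ is \emph{good} if there are a binary operation $f$ and a ternary operation $g$, defined on the tuples whose entries lie in a common member of $\cF$, with the following properties. Each returns one of its arguments. Each preserves the arcs of $H$ whenever it is defined at both ends. On each pair contained in a member of $\cF$, either
\begin{itemize}
\item one element \emph{beats} the other, meaning that $f$ and $g$ return it whenever it is an argument, or
\item $f$ is the first projection and $g$ is the majority operation.
\end{itemize}
An \emph{obstruction} is a compatible family that is not good.
\end{dfn}

We use the following results of Bulatov and Kazda.

\begin{tm}[\cite{bul,kaz}]\label{bk}
Let $\mathbb A$ be a finite structure with all unary relations and some binary relations. If $\mathbb A$ has polymorphisms $f,g$ that behave on every pair as in Definition~\ref{def-obs}, then $\mathrm{CSP}(\mathbb A)$ is in P. Otherwise it is NP-complete.
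\end{tm}

\begin{lemma}\label{family}
Let $\cF$ be compatible, and restrict $\LP(M)$ to lists contained in members of $\cF$. This problem is in P if $\cF$ is good. Otherwise it is NP-complete, even on graphs if $M$ is symmetric.
\end{lemma}

\begin{proof}
Close $\cF$ under subsets. Let $\mathbb A$ have the elements $(A,a)$ with $a\in A\in\cF$; call $A$ the \emph{sort} of $(A,a)$. Its relations are all unary ones and, for each two sorts, the arc relation of $H$ and the equality relation between them. Our problem is a special case of $\mathrm{CSP}(\mathbb A)$.

Conversely, take an instance of $\mathrm{CSP}(\mathbb A)$. We may assume that each variable occurs in a binary constraint, and so has a sort. Identify variables joined by equalities, intersecting their lists, and turn loops into list restrictions. For distinct $u,v$, the matrix $M[L(u),L(v)]$ has at most one symbol. So we can choose whether $uv$ is an arc of $G$ so as to impose, or to omit, the constraint $H$ on $(u,v)$. For symmetric $M$, make this choice once per unordered pair. Hence the two problems are polynomially equivalent.

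By the equality relations, polymorphisms as in Theorem~\ref{bk} agree between sorts, and so show that $\cF$ is good. Conversely, the operations of a good family give such polymorphisms, if on arguments of different sorts we return the first argument of the largest sort in a fixed order.
\end{proof}

The operations have arity at most three, so the subsets of size at most three of the members of an obstruction again form an obstruction. This proves the first claim of Theorem~\ref{main}. \textbf{From now on $M$ is fixed and has no obstruction.}

Values $a\in L(u)$ and $b\in L(v)$ at distinct vertices \emph{agree} if they satisfy the conditions for both $(u,v)$ and $(v,u)$. \emph{Arc consistency} repeatedly deletes a value that agrees with no value of some other vertex. Afterwards, vertices with singleton lists can be discarded. We say that $a$ \emph{forces} $b$ if $b$ is the only value at $v$ that agrees with $a$. Write $\Rightarrow$ for the reflexive transitive closure of forcing. If $a\Rightarrow b$, then under arc consistency, choosing $a$ chooses $b$, and deleting $b$ deletes $a$.

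The algorithm begins by trying all ways to select the nonempty parts and one vertex in each. It deletes the other parts from $D$ and enforces arc consistency. In each of the resulting polynomially many instances the lists are \emph{homogeneous}: no list conflicts with a singleton $\{p\}\subseteq D$. Shrinking lists preserves this. An instance is \emph{reduced} if it is arc consistent and its lists are homogeneous and of size at least two.

If two subsets of homogeneous lists conflict, then they contain pairs that conflict. The corresponding mixed $2\times2$ submatrix has one $0$ and one $1$, in different rows and different columns, and two entries $*$.

\section{The Branching Algorithm}\label{sec-algo}

\subsection{Witnesses}

A pair is \emph{present} if it is contained in a list. Let $\cQ$ be the set of present pairs. A \emph{probe} is a sequence $\pi=((Q_1,y_1),\dots,(Q_m,y_m))$ with $1\le m\le4$ and $y_i\in Q_i\in\cQ$. Let $\Omega_\pi$ be the set of vertex tuples $(w_1,\dots,w_m)$ such that $Q_i\subseteq L(w_i)$ for all $i$, and arc consistency does not refute the assignment $w_1=y_1,\dots,w_m=y_m$. The set of \emph{witnesses} is $\Omega=\prod_\pi\Omega_\pi$. It has polynomial size.

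A \emph{restriction} shrinks some lists and then enforces arc consistency. A witness \emph{survives} it if it is still a witness for the new lists, with $\cQ$ held fixed. Nothing survives if a list becomes empty. A \emph{balanced branching} is a polynomial family of restrictions, each shrinking some list, such that
\begin{itemize}
\item if the instance has a solution, then so does one of the restricted instances, and
\item the fractions $p_i$ of witnesses that survive them satisfy $\sum_i p_i^{40}\le1$.
\end{itemize}
In particular, a single proper restriction that preserves solvability is a balanced branching. To \emph{make progress} on a reduced instance with $\Omega\neq\emptyset$ is to decide it, or to find a balanced branching, in polynomial time.

\begin{lemma}\label{frame}
Consider a class of homogeneous instances that is closed under shrinking lists and discarding vertices. If we can make progress on its reduced members with $\Omega\ne\emptyset$, then the class can be decided in polynomial time.
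\end{lemma}

\begin{proof}
We induct on $|\cQ|$, the case $\cQ=\emptyset$ being trivial. Hold $\cQ$ fixed, and branch recursively at all nodes that have a witness. At such nodes every pair of $\cQ$ is still present. The tree has depth at most $|D|\,|V(G)|$, and each level has at most $|\Omega|^{40}$ nodes with a witness, where $\Omega$ refers to the root. So the tree has polynomial size.

At a node without witnesses, some $\Omega_\pi$ is empty. For each solution there is then an $i$ such that no vertex $w$ with $Q_i\subseteq L(w)$ takes the value $y_i$. For each $i$, delete $y_i$ from all lists containing $Q_i$. This gives at most four instances, each with fewer present pairs.
\end{proof}

From now on the instance is reduced and $\Omega\neq\emptyset$.

\subsection{Split Pairs}

A \emph{conflict pair} is a present pair that conflicts with a present pair. Recursively, a pair $\{a,b\}\subseteq L(v)$ is \emph{split} if it is a conflict pair, or if $a$ and $b$ force the two values of a split pair at another vertex.

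\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] If $\{a,b\}\subseteq L(v)$ is split, then no witness survives both $v=a$ and $v=b$.
\item[(ii)] If $L(v)$ has a partition into nonempty sets $A,B$ of size at most four such that all pairs meeting both are split, then we can make progress.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are a vertex $z$ and a pair $\{a',b'\}\subseteq L(z)$, conflicting with some $Q\in\cQ$, such that $a\Rightarrow a'$ and $b\Rightarrow b'$. Let $y\in Q$ be the value that shares a symbol with $a'$ in the mixed submatrix. Each witness contains a vertex $w$ that is required to have $Q\subseteq L(w)$. If the witness survives $v=b$, then $w\ne z$ and $b'$ agrees with both values of $Q$ at $w$. The relevant arc or non-arc between $z$ and $w$ violates one of the two symbols. Hence $a'$ does not agree with $y$ at $w$, and the witness does not survive $v=a$.

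(ii) By (i), no witness survives both a value of $A$ and a value of $B$. So we may assume that a fraction $\beta\le1/2$ survives some value of $B$. Branch into $v\in A$ and $v=b$ for each $b\in B$.

Suppose that a witness survives $v=b$. For each $a\in A$, take $Q_a$ and $y_a$ as in the proof of (i), and let $(w_a)_{a\in A}$ be the component of the witness for the probe $((Q_a,y_a))_{a\in A}$. By that proof, setting $w_a=y_a$ deletes $a$ from $L(v)$. So the witness does not survive $v\in A$. Finally, $(1-\beta)^{40}+4\beta^{40}\le1$.
\end{proof}

\subsection{Searching an Implication Path}

A \emph{switch} consists of two restrictions, its \emph{sides}, and at most two proper restrictions, its \emph{escapes}, such that
\begin{enumerate}
\item[(S1)] every solution satisfies a side or an escape;
\item[(S2)] no witness survives an escape and also each of the two sides;
\item[(S3)] at most $2/3$ of the witnesses survive any one escape.
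\end{enumerate}
A side may be \emph{void}, that is, it may empty a list.

\begin{lemma}\label{search}
Suppose we are given polynomially many switches and a set of \emph{forbidden} combinations of two sides, not necessarily distinct. Suppose that no solution satisfies both sides of a forbidden combination. In polynomial time we can either select one side of each switch, avoiding all forbidden combinations, or find a balanced branching.
\end{lemma}

\begin{proof}
The selection is a 2-SAT problem. If it is unsatisfiable, then for some switch there is an implication path from each side to the other \cite{apt}. To \emph{query} a switch is to branch into its sides and escapes. Escapes will always be leaves. We first query this switch.

Consider the branch for one of its sides $X$. The implication path is a sequence of switches, with sides named $T_j,F_j$ for $0\le j\le m$, such that $T_0=F_m=X$ and each combination $T_{j-1},F_j$ is forbidden. We search this sequence. A node of the search has an interval $(i,j)$ such that $T_i$ and $F_j$ have been imposed, starting with $(0,m)$. If $j=i+1$, the node has no solution and is discarded. Otherwise we query some $l$ with $i<l<j$. The side $T_l$ leads to the interval $(l,j)$, and $F_l$ leads to $(i,l)$. Each index is queried at most once in the whole search, so there are at most $2m$ leaves. By (S1), every solution satisfying $X$ reaches a leaf.

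It remains to choose the queries. At a node, let $S$ be the set of witnesses that survive each of the sides imposed so far. We work in phases $h=1,2,\dots$, with $\sigma_h=2^{-2^h}$. In phase $h$, a side is \emph{large} if at least $\sigma_h|\Omega|/2$ members of $S$ do not survive it. Since $S$ only shrinks, a side that is not large stays so for the rest of the phase. We use two rules.
\begin{enumerate}
\item If some $T_l$ inside the interval is large, query the leftmost such $l$.
\item Otherwise, if some $F_l$ inside the interval is large, query the rightmost such $l$.
\end{enumerate}
When neither rule applies, the node enters the next phase. By (S2), each escape inside its interval is then survived by fewer than $\sigma_h|\Omega|$ members of $S$. Once $\sigma_h|\Omega|\le1$, these escapes have no survivors in $S$, and we finish the search in any order.

Under the first rule, the answer $T_l$ can occur at most $2/\sigma_h$ times along a branch, and the answer $F_l$ leaves no large $T$-side in the interval. The second rule is symmetric. So a node entering phase $h$ gives rise to at most $(2/\sigma_h+1)^2\le\sigma_h^{-4}$ queries in that phase, and to at most as many nodes entering the next one. Phase $h$ therefore has at most $\prod_{i\le h}\sigma_i^{-4}\le\sigma_h^{-8}$ queries in total.

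A leaf of phase $1$ keeps at most $2/3$ of the witnesses. A leaf of phase $h\ge2$ keeps a fraction at most $\sigma_{h-1}=\sigma_h^{1/2}$. Hence the leaves of this search contribute at most
\[
2\cdot4^8\,(2/3)^{40}+2\sum_{h\ge2}\sigma_h^{12}<\frac1{50}
\]
to $\sum p_i^{40}$. The two searches and the escapes of the first query together contribute less than $1$.
\end{proof}

\begin{cor}\label{triples}
If all lists have size at most four, and any three values in a list include a split pair, then we can make progress.
\end{cor}

\begin{proof}
By Lemma~\ref{split}(i), each witness survives at most two values of a vertex. For each vertex, take the two values with the most survivors as sides and the others as escapes. This is a switch. Forbid the combinations that do not agree. A selection as in Lemma~\ref{search} is a solution.
\end{proof}

\section{Lists of Size at Most Three}\label{sec-three}

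\begin{prp}\label{three}
If all lists have size at most three, then we can make progress.
\end{prp}

By Lemma~\ref{frame}, this gives Theorem~\ref{main}(c). We may assume that Lemma~\ref{split}(ii) does not apply. Then \emph{a list with a split pair has size three and has exactly one split pair}.

\subsection{Auxiliary Lemmas}

Fix a maximal compatible subfamily $\cP\subseteq\cQ$. Let $\cF$ consist of the subsets of lists all of whose pairs belong to $\cP$. Conflicts are detected by pairs, so $\cF$ is compatible and hence good. Fix operations $f,g$ for it. They preserve agreement between $A\subseteq L(u)$ and $B\subseteq L(v)$ whenever $A,B\in\cF$.

Recursively, a pair at a vertex is \emph{closed} if it is not in $\cP$, or if its values force the two values of a closed pair at another vertex. Other pairs are \emph{open}. By the maximality of $\cP$, closed pairs are split. For values at a vertex, write $a\succ b$ if $\{a,b\}$ is open and $a$ beats $b$. We repeatedly use the following observation.
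\begin{itemize}
\item[$(*)$] Let $a\succ b$ at one vertex, and let $\{x,y\}$ be open at another. If $x$ agrees with $a$, and $y$ agrees with $b$ but not with $a$, then $x\succ y$.
\end{itemize}
Indeed, $a=f(a,b)=f(b,a)$ agrees with both $f(x,y)$ and $f(y,x)$, so both equal $x$.

\begin{lemma}\label{chain}
Let a vertex have the list $\{k,o,s\}$, with $\{k,s\}$ closed. If $k\succ o$, then $o\succ s$.
\end{lemma}

\begin{proof}
Suppose first that $P=\{k,s\}\notin\cP$. Then $P$ conflicts with some $Q\in\cP$ or with itself.

In the first case, say that $M[P,Q]$ is mixed, the other orientation being symmetric. Write $Q=\{k',s'\}$, with the symbols at $(k,k')$ and $(s,s')$. Row $o$ has no symbol on $Q$, since otherwise the list would have a second conflict pair. Applying $f$ to the arcs $ks'$ and $ok'$ of $H$, in both orders, shows that $s'$ beats $k'$. The arcs $os'$ and $sk'$ then show that $o$ beats $s$.

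If $P$ conflicts with itself, then for the same reason row $o$ and column $o$ have no symbol on $P$. The arcs $ko$ and $ok$ give the loop $kk$, so the symbols of $M[P,P]$ are at $(k,s)$ and $(s,k)$. The arcs $ko$ and $os$ now show that $o$ beats $s$.

Finally, suppose that $k,s$ force the values $k',s'$ of a closed pair, in a list $\{k',o',s'\}$ for which the lemma holds. Then $o'$ forces $o$. By $(*)$ we have $k'\succ o'$. So $o'\succ s'$, and $(*)$ gives $o\succ s$.
\end{proof}

Call a vertex a \emph{chain} if its list is $\{k,o,s\}$ with $\{k,s\}$ closed and $k\succ o\succ s$; its \emph{head} is $k$. Call any other vertex $z$ with a closed pair a \emph{source}. We name the list of a source $(s_z,u_z,o_z)$, where $\{s_z,u_z\}$ is closed and at most half of the witnesses survive $z=s_z$. By Lemma~\ref{chain}, no value of the list beats $o_z$.

We now \emph{mark} some vertices $y$. A mark is an ordering $(c,t,r)$ of the list of $y$, together with a source $z$, such that
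\begin{enumerate}
\item[(M1)] $\{c,r\}$ and $\{t,r\}$ are open, and neither $c$ nor $t$ beats $r$;
\item[(M2)] $c\Rightarrow s_z$ and $o_z\Rightarrow r$.
\end{enumerate}
First mark each source $z$ by $(s_z,u_z,o_z)$ and $z$. Then repeat the following step. Suppose that $y$ is marked $(c,t,r)$, and that an unmarked vertex without closed pairs has a list $\{c',t',r'\}$ of size three, in which $c'$ forces $c$ and $r$ forces $r'$. Mark that vertex by $(c',t',r')$ and the same source. Then (M2) is clear. For (M1), if $x\succ r'$, then a value agreeing with $x$ would beat $r$ by $(*)$.

When the process stops, let $J$ be the set of vertices that are neither marked nor chains. All their pairs are open. They also have the following property, which for lists of size two follows from arc consistency.
\begin{enumerate}
\item[(M3)] If $y$ is marked $(c,t,r)$ and some value at $v\in J$ forces $c$, then all other values at $v$ agree with $r$.
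\end{enumerate}

At a vertex marked $(c,t,r)$, put $\bar r=r$. Put $\bar t=r$ if $r\succ t$, and $\bar t=t$ otherwise. We call $\bar r$ and $\bar t$ the \emph{top} values.

\begin{lemma}\label{direct}
Unless we can make progress, the following holds for any two vertices marked $(c,t,r)$ and $(c',t',r')$. If $x\in\{t,r\}$ agrees with $x'\in\{t',r'\}$, then $\bar x$ agrees with $\bar x'$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $x=t$ and $r\succ t$. Note that
\begin{equation}\label{eq-r}
\text{if $t$ agrees with $r'$, then so does $r$.}
\end{equation}
Otherwise, by $(*)$, a value agreeing with $r$ would beat $r'$. This settles the case $x'=r'$, so let $x'=t'$.

If $r$ agrees with $t'$, we are done, using the mirror image of \eqref{eq-r} when $r'\succ t'$. If $r$ agrees with $r'$ but not with $t'$, then $r'\succ t'$ by $(*)$, and we are done again.

In the remaining case, $r$ forces $c'$, and by \eqref{eq-r}, $t$ does not agree with $r'$. Let $z,z'$ be the two sources, possibly equal. Branch into three cases: $z=s_z$; $z'=s_{z'}$; and neither. In the third branch, arc consistency deletes $c$ and $c'$, then $r$, then $r'$, and then $o_z$ and $o_{z'}$. So it imposes $z=u_z$ and $z'=u_{z'}$. Let $\beta\le1/2$ be the larger surviving fraction in the first two branches. By Lemma~\ref{split}(i), the third keeps at most $1-\beta$. So the branching is balanced.
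\end{proof}

\begin{lemma}\label{heads}
Let $k$ be the head of a chain.
\begin{enumerate}
\item[(i)] The value $k$ agrees with all top values of marked vertices, and with the heads of all other chains.
\item[(ii)] For each $v\in J$ there is a nonempty set $A\subseteq L(v)$ of values that agree with $k$, each of which beats every value of $L(v)\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the chain be $k\succ o\succ s$.

(i) Consider a vertex marked $(c',t',r')$. If $r'$ did not agree with $k$, then $(*)$, applied to $k\succ o$ or to $o\succ s$, would give a value beating $r'$.

For the remaining cases, let $(x,n,e)$ be either $(t',r',c')$ with $t'$ a top value, or $(k',o',s')$ for another chain. In both cases the pairs containing $n$ are open, $n$ does not beat $x$, and $e$ does not beat $n$. Thus $(*)$ gives the following: if $a\succ b$ in our chain, and $x$ agrees with $b$ but not with $a$, then $a$ forces $e$ and $b$ does not agree with $n$.

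Suppose that $x$ does not agree with $k$. If $x$ does not agree with $o$ either, then $x$ forces $s$. Taking $(a,b)=(o,s)$ shows that $n$ forces $k$. So $\{n,x\}$ is closed, a contradiction.

If $x$ agrees with $o$, then taking $(a,b)=(k,o)$ shows that $k$ forces $e$ and $n$ forces $s$. By $(*)$, every value agreeing with $o$ beats $n$. Hence $o$ forces $x$, and $x\succ n$. By (M1), the other vertex is a chain. But then $\{k,o\}$ is closed, a contradiction.

(ii) Take for $A$ the set of all values that agree with $k$, unless one of them, $p$, fails to beat a value $q$ that does not. In that case, by $(*)$, $q$ does not agree with $o$. So $q$ forces $s$, and every value agreeing with $o$ beats $q$. Hence $o$ forces the third value $r$ of the list, and $r\succ q$. Since $\{p,q\}$ is open, $p$ does not force $k$, so $p$ agrees with $s$. By $(*)$, $r\succ p$. Finally, $r$ agrees with $k$, since otherwise $(*)$ gives $p\succ r$. Take $A=\{r\}$.
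\end{proof}

\subsection{Analysis of the Instance}

Let $\cS$ be the set of solutions of the subinstance on $J$. The lists on $J$ belong to $\cF$, so $\cS$ is closed under $f$ and $g$. By Lemma~\ref{family}, we can test in polynomial time whether $\cS$ has a member within given sublists. If a value at a vertex of $J$ is used by no member of $\cS$, we make progress by deleting it. So we assume that every such value is used.

Fix $v\in J$. For a value $x$ at a marked vertex, let $N_v(x)$ be the set of values at $v$ that agree with $x$. Call a subset of $L(v)$ \emph{upward closed} if none of its values is beaten by a value of $L(v)$ outside it.

\begin{lemma}\label{absorb}
Let a vertex be marked $(c,t,r)$, and let $v\in J$.
\begin{enumerate}
\item[(i)] Let $x$ be a top value. If two arguments of $g$ lie in $N_v(x)$ and the third in $L(v)$, then the result lies in $N_v(x)$. In particular, $N_v(x)$ is upward closed.
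\item[(ii)] If $r\succ t$, then $N_v(t)\cup N_v(r)$ is upward closed, and every value of $N_v(r)$ beats every value of $N_v(t)\setminus N_v(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a,b\in N_v(x)$ and $d\in L(v)\setminus N_v(x)$. The order of the arguments will not matter. Suppose that $d$ agrees with a value $x'$ such that $\{x,x'\}$ is open and $x'$ does not beat $x$. Then $g(a,b,d)$ agrees with $g(x,x,x')=x$. This covers $x=r$, and also $x=t$ unless $d$ forces $c$. In that last case $a,b\in N_v(r)$ by (M3). So $g(a,b,d)\in N_v(r)$, and it is $a$ or $b$.

(ii) The second claim is $(*)$. A value $d$ outside the union forces $c$. By (M3), the union is then $N_v(r)$, which is upward closed by (i).
\end{proof}

For $\alpha\in\cS$, $v\in J$ and a nonempty set $A\subseteq L(v)$, we can \emph{raise $\alpha$ towards $A$}: replace $\alpha$ by $f(\alpha,\beta)$, where $\beta\in\cS$ and $\beta(v)\in A$. Each value of $\alpha$ either stays or is replaced by a value that beats it. So membership in upward closed sets is preserved at all vertices. Moreover, if every value of $A$ beats $\alpha(v)$, then the new value at $v$ lies in $A$.

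\begin{proof}[Proof of Proposition~\ref{three}]
We may assume the conclusion of Lemma~\ref{direct}. For a top value $x$ at a marked vertex, let $\cS_x$ be the set of $\alpha\in\cS$ with $\alpha(v)\in N_v(x)$ for all $v\in J$.

For each vertex $y$, marked $(c,t,r)$ with source $z$, we define a switch with the single escape $z=s_z$.
\begin{itemize}
\item If $t$ is a top value, the sides are ``$y=r$'', labelled $r$, and ``$y=t$ and $z=u_z$'', labelled $t$.
\item Otherwise, one side is ``$y\in\{t,r\}$'', labelled $r$, and the other is void.
\end{itemize}
Then (S1) follows from (M2), (S2) from Lemma~\ref{split}(i), and (S3) from the choice of $s_z$.

Forbid each void side in combination with itself. Forbid two sides with labels $x,x'$ if $\cS_x\cap\cS_{x'}=\emptyset$, or if they belong to different vertices and $x,x'$ do not agree.

We check that no solution $\varphi$ satisfies a forbidden combination. Suppose that it satisfies sides at $y$ and $y'$. Their labels are $x=\overline{\varphi(y)}$ and $x'=\overline{\varphi(y')}$. If $y\neq y'$, these agree by Lemma~\ref{direct}. Start with the restriction of $\varphi$ to $J$, and raise it towards $N_v(x)$ and $N_v(x')$ for each $v\in J$ in turn. By Lemma~\ref{absorb}, the result lies in $\cS_x\cap\cS_{x'}$.

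Now apply Lemma~\ref{search}. If it returns a branching, we are done. Otherwise we have a top value at each marked vertex. These values agree, and their sets $\cS_x$ are nonempty and intersect pairwise. All these sets then have a common member, by the usual argument for majority operations. Indeed, given $m\ge3$ of the sets, take by induction $\alpha_1,\alpha_2,\alpha_3$, where $\alpha_i$ lies in all but possibly the $i$th. By Lemma~\ref{absorb}(i), $g(\alpha_1,\alpha_2,\alpha_3)$ lies in all $m$.

Raise this common member towards each of the sets $A$ of Lemma~\ref{heads}(ii), which are upward closed. It remains a common member, and it now agrees with the head of every chain. By Lemma~\ref{heads}(i), assigning each chain its head completes a solution.
\end{proof}

\section{Four and Five Parts}\label{sec-small}

By Lemma~\ref{frame} and Proposition~\ref{three}, it remains to make progress in cases (a) and (b) when some list has size at least four. We make three assumptions.

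First, some two lists conflict, since otherwise Lemma~\ref{family} decides the instance. Second, Lemma~\ref{split}(ii) does not apply. Third, no list contains distinct values $a,b$ such that $a$ \emph{covers} $b$, meaning that $M(a,p)\in\{*,M(b,p)\}$ and $M(p,a)\in\{*,M(p,b)\}$ for all $p\in D$. Such a value $b$ can be deleted, because $a$ can replace it in any solution.

\begin{prp}\label{whole}
If some list is $D$, and either $|D|=4$, or $|D|=5$ and $M$ is symmetric, then we can make progress.
\end{prp}

\begin{proof}
The matrix $M$ is mixed, and by homogeneity no row or column is mixed. Each part has a symbol in its row or in its column, since otherwise it covers the others. Two parts whose rows, or whose columns, have different symbols form a conflict pair. So every part lies in a conflict pair.

If $M$ is symmetric, then dividing $D$ according to row symbols contradicts our second assumption. So let $|D|=4$. If three parts included no conflict pair, then each of them would form one with the fourth part, which contradicts the same assumption. So Corollary~\ref{triples} applies.
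\end{proof}

This proves Theorem~\ref{main}(b). The next proposition completes the proof of (a).

\begin{prp}\label{five}
If $M$ is symmetric, $|D|=5$, and some list is $X=D\setminus\{e\}$, then we can make progress.
\end{prp}

\begin{proof}
Here $H$ is a graph with possible loops, and ``adjacent'' and ``looped'' refer to $H$. We may assume P${}\ne{}$NP, as otherwise there is nothing to prove. List homomorphism is NP-complete for each of the following graphs \cite{fhh,fhjkn}:
\begin{enumerate}
\item[(H1)] the loopless triangle;
\item[(H2)] the four-cycle with all vertices looped;
\item[(H3)] a connected graph whose looped vertices induce a disconnected subgraph.
\end{enumerate}
By Lemma~\ref{family}, no set $U$ with $M[U,U]$ unmixed induces one of them in $H$. We may also interchange the symbols $0$ and $1$, by complementing $G$.

Let $Z(a)=\{p:M(a,p)\ne*\}$. By homogeneity and the third assumption, \emph{the sets $Z(a)$ for the values of one list are pairwise incomparable}. In particular, they are nonempty. We also have the following.
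\begin{itemize}
\item[(N)] If lists $Y$ and $Y'$ conflict, then some $o\in Y$ has $Z(o)\cap Y'=\emptyset$.
\end{itemize}
Otherwise, dividing $Y$ according to the symbols of its rows on $Y'$ contradicts the second assumption. Note that (N) implies $|Y|\ge3$.

\medskip\noindent\textbf{Case 1: $X$ conflicts with no list.} We show that this is impossible. We may assume that $M[X,X]$ has no $1$. Take conflicting lists $Y,Y'$. Their conflicting pairs are not contained in $X$, so they are $\{e,x\}$ and $\{e,x'\}$. As $X$ is homogeneous, the symbols are $M(e,e)=1$ and $M(x,x')=0$. As $X$ does not conflict with $Y'$, there is no $1$ between $X$ and $e$. By homogeneity, every value that shares a list with $e$ is therefore adjacent to $e$.

Suppose first that a loopless value $x\in X$ shares a list with $e$. This list conflicts with itself, so by (N) it contains a looped value $o$ adjacent to $x$ and $e$. Take $y\in Z(o)\setminus Z(x)$. Then $y$ is a third element of $X$, and it is loopless by (H3). Take $y'\in Z(o)\setminus Z(y)$. Then $y'$ is the fourth element of $X$. It is loopless by (H3), and it is not adjacent to $x$ by (H1). Thus $Z(x)=\{x,y'\}\subseteq Z(y')$, a contradiction.

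So all values of $X$ that share a list with $e$ are looped, and $x\ne x'$. By (N), some $o\in Y$ is adjacent to $e$ and $x'$. We may assume that $o$ is also adjacent to $x$. Indeed, otherwise $Y$ conflicts with itself, and we start again with $Y'=Y$ and $x'=o$. Let $y$ be the fourth element of $X$. Then $Z(o)=\{y\}$, so by incomparability $y$ is adjacent to $x$ and $x'$. If $y$ is looped, this contradicts (H2). If not, it contradicts (H3).

\medskip\noindent\textbf{Case 2: $X$ conflicts with some list.} By (N), that list contains a value $o$ with $Z(o)=\{e\}$. If $o=e$, the conflict lies within $M[X,X]$, and (N) gives a value of $X$ with empty $Z$, which is impossible. So $o\in X$, and we may assume that $M(o,e)=0$. Put $W=X\setminus\{o\}$. By incomparability, $Z(a)\subseteq W$ for all $a\in W$. By (N), \emph{every list that conflicts with $X$ contains $o$}.

If every list containing $e$ also contains $o$, we make progress by assigning $o$ to every vertex whose list contains it. This preserves solvability, because no vertex is left with the value $e$. So let $Y$ be a list containing $e$ but not $o$, and let $x\in Y\cap W$.

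Divide $W$ into $W_0$ and $W_1$ according to row symbols. All entries between these sets are $*$. Since $Y$ does not conflict with $X$, we have $x\in W_0$. Since $X$ is in a conflict, $W_1\ne\emptyset$. So both sets have size at most two. By incomparability, each $Z(a)$ with $a\in W$ is a singleton $\{a^*\}$, and distinct values $a$ have distinct $a^*$.

\emph{Suppose that $M(e,e)\ne1$.} Then $\{o,e\}\cup W_0$ carries no $1$. Let $|W_0|=2$. If its values are looped and non-adjacent, we get (H2) when $e$ is looped, and (H3) when it is not. If they are loopless and adjacent, we get (H3) on $\{o,x,e\}$ when $e$ is looped, and (H1) when it is not. So $W_0=\{x\}$ with $x$ loopless, and $e$ is loopless by (H3).

Write $W_1=\{a,b\}$. The family $\{\{a,b,o\},\{x,e\}\}$ is compatible, so it has operations $f,g$. Neither of $x,e$ beats the other, since they form a loopless edge. If $o$ beat some $w\in W_1$, then the edges $we$ and $ox$ would give the edge $oe$. If $w$ beat $o$, then the edges $wo$ and $ow^*$ would show that $o$ beats $w^*$. So $g$ is the majority operation on $\{x,e\}$, $\{a,o\}$ and $\{b,o\}$. Now $g(a,b,o)$ is adjacent to each of
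\[
g(e,e,x)=e,\qquad g(o,a^*,a^*)=a^*,\qquad g(b^*,o,b^*)=b^*.
\]
So it is none of $o,a,b$, a contradiction.

\emph{Hence $M(e,e)=1$.} By homogeneity, no list containing $e$ contains $o$. Such a list therefore does not conflict with $X$, and lies within $\{e\}\cup W_0$. If $x^*$ shared a list with $e$, then this list would conflict with $Y$. By (N), both lists would equal $\{e\}\cup W_0$, and no value of this set is as required by (N).

So $x^*\ne x$, the value $x$ is looped, and every list containing $e$ equals $\{e,x\}$. A list avoiding both $o$ and $x$ would be $\{x^*\}\cup W_1$, which conflicts with $X$ and hence cannot be a list. Thus every list contains $o$ or $x$. All entries of $M$ on $\{o,x\}$ are $*$, so the instance has a solution.
\end{proof}

\section{Additional Remarks}

The exponents that our algorithm achieves depend on $M$ and are large. We have made no attempt to reduce them.

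Sections~\ref{sec-algo} and~\ref{sec-three} place no bound on the number of parts. The bound is used only in Section~\ref{sec-small}, to eliminate lists of size four and five. Our method stops at a larger list that contains a split pair and also a triple from the compatible family. Such a vertex need not give a switch, because a witness may survive all three values of the triple.

\subsection{Open Problems}

Is $\LP(M)$ in P for every matrix without an obstruction? The first cases left open are graphs with six parts and digraphs with five. Extending Theorem~\ref{main}(c) to lists of size four would be a natural next step.

It would also be interesting to extend the logspace classification of \cite{ehlr} from digraphs $H$ to matrices $M$.

\end{document}
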